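# Exact phases of permutation defects in chiral topological states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permuting replicas of a two-dimensional ground state in adjacent regions gives an expectation value whose phase detects anyon data and the chiral central charge $c_-$. Field theory has so far determined this phase only up to a framing ambiguity, an unknown power of $e^{2\pi i c_-/24}$. We remove the ambiguity for every locally achiral measure whose replica space is a manifold. The phase is that of the Reshetikhin–Turaev invariant of this manifold times $e^{-2\pi i c_-\eta/8}$, where $\eta$ is a rational eta invariant fixed by the permutations. We give a finite formula for $\eta$ in general. For the whole class of measures introduced by Sheffer, Fan, Stern, Berg and Ryu, we give a closed formula in terms of cycle lengths. On the lattice, we prove under a nondegeneracy condition that free fermions measure $\eta$ plus a Rokhlin invariant. This proves the conjectured lens-space formulas for free fermions and for the non-Abelian phase of the Kitaev honeycomb model. Finally, we show that every closed oriented three-manifold arises from a locally achiral measure.

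## I. Introduction

Gapped phases in two dimensions can differ in ways that no local observable detects, and ground-state entanglement is a natural place to look for the difference. The topological entanglement entropy gives the total quantum dimension [1], the modular commutator gives $c_-$ [2], and multipartite replica measures give topological spins [3].

Chiral states are the most delicate case, because their partition functions depend on more than the topology of spacetime. Sheffer, Fan, Stern, Berg and Ryu [4] argued that a replica measure then factors into a bulk invariant and an edge partition function. They obtained the phase of the latter from twist angles on a Riemann surface. Both factors are subject to the framing anomaly, so an integer is left undetermined for each choice of permutations. In their examples it was fixed by additional assumptions and checked numerically.

Later work has left this gap open. Gass and Levin computed the Rényi modular commutator for free fermions [5]. They then expressed general probes of number-conserving free fermions as Wess–Zumino integrals, and obtained the lens-space value by fitting numerical evaluations of the integral [6]. Zang related a twist-operator correlator to spins of permutation defects, with the framing anomaly set aside [7]; the role of these spins was emphasized by Sopenko [8]. For theories without a framing anomaly, Del Zotto, Gadde and Putrov showed how combinations of measures give the invariant of any three-manifold, assuming a conjectured locality property [9]. Sheffer introduced local achirality as a condition under which one measure suffices, and asked which manifolds satisfy it [10].

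In this work we determine the full phase. We keep a metric on the replica manifold throughout, so that a framing is never chosen. Local mirror symmetry then fixes the gravitational Chern–Simons term of this metric as a real number.

## II. Overview and summary of results

### A. Topological multi-entropy measures

Divide a disk into three sectors $A,B,C$ of size $L$, and call its exterior $\Lambda$. Given permutations of $R$ replicas, with $\pi_\Lambda=1$, define

$$
\mathcal M=\langle\psi^{\otimes R}|\pi_A\pi_B\pi_C|\psi^{\otimes R}\rangle . \tag{1}
$$

Permutations compose from right to left, $\pi_{IJ}=\pi_I\pi_J^{-1}$, and $|\pi|$ is the number of cycles of $\pi$. The symbol $\propto$ means that two quantities have the same phase as $L\to\infty$.

Compactify spacetime to $S^3$, with time reflection $\theta$. The region boundaries form a tetrahedral graph at $t=0$, with six defect lines and four junctions. Each bra and each ket is a tetrahedron, and gluing them as in Eq. (1) gives a branched cover $f:M\to S^3$. Cut $S^3$ into four $\theta$-invariant cells, one around each junction $v$, and let $M_v$ be the preimage of a cell. We assume two conditions throughout.

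- **Manifold condition.** The link of every vertex of $M$ is a sphere.
- **Local achirality.** The reflection $\theta$ lifts to each $M_v$. Equivalently, for any three regions $I,J,K$, one permutation conjugates both $\pi_{IJ}$ and $\pi_{JK}$ to their inverses.

The measures evaluated in Ref. [4] satisfy both. We call a measure *locally reflection positive* if the lift can be chosen to act on every vertex link as a reflection in a circle. This stronger property is the one called local achirality in Ref. [10].

Let $G_v$ be the finite group of all lifts of $1$ and $\theta$ to $M_v$. A smooth metric on $M$ is *admissible* if each $G_v$ acts on $M_v$ by isometries.

We use two standard invariants. Suppose $M=\partial X$, with a metric that is a product near the boundary. The eta invariant of the signature operator obeys [11]

$$
\eta(M,g)=\frac13\int_Xp_1-\sigma(X), \tag{2}
$$

where $\sigma$ is the signature. If $X$ is built from an $m$-component framed link, the Reshetikhin–Turaev invariant in the canonical framing is [12]

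$$
Z(M)=D^{-m-1}e^{-2\pi i c_-\sigma(X)/8}\sum_{a_1,\dots,a_m}d_{a_1}\cdots d_{a_m}\langle\text{link}\rangle_{a_1\dots a_m}, \tag{3}
$$

where $\sum_ad_a^2\theta_a=De^{2\pi i c_-/8}$. We orient the ket tetrahedron once and for all so that the lens-space measure $\Phi_r$ gives $+r$ surgery on the unknot, in agreement with Refs. [3,4].

#### 1. The exact phase

Our main result is that, for a bosonic topological order with $Z(M)\ne0$,

$$
\boxed{\ \mathcal M\propto Z(M)\,\exp\!\Big(-\frac{2\pi i c_-}{8}\,\eta(\pi)\Big)\ } \tag{4}
$$

where $\eta(\pi)$ is the eta invariant of an admissible metric. We derive Eq. (4) in the field-theory setting of Ref. [4]. The four theorems below are mathematical statements that do not rely on that setting.

**Theorem 1.** *Admissible metrics exist, and they all have the same eta invariant $\eta(\pi)$. This number is rational and is given by the finite average (10).*

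#### 2. Closed formulas

The topological multi-entropy measures of Ref. [4] (see its App. A) have $\pi_A$ equal to a product of $\pi_B$ and $\pi_C$. We evaluate all such measures that obey our two conditions. Define

$$
h(\pi)=\sum_{\text{cycles of }\pi}\Big(n-\frac1n\Big),
$$

where $n$ is the length of the cycle.

**Theorem 2.** *If $\pi_A=\pi_C\pi_B$ and $M$ is connected, then*

$$
3\eta(\pi)=h(\pi_B)+h(\pi_C)-\tfrac12h(\pi_A)-\tfrac12h(\pi_{BC})-3\big(|\pi_A|-1\big). \tag{5}
$$

*If $\pi_A=\pi_B\pi_C$, the right side changes sign.*

The quantity $c_-h(\pi)/24$ is the spin of a permutation defect, so its appearance is expected from Refs. [7,8]. Equations (4) and (5) fix the exact combination, including its integer part, in the presence of anyons.

#### 3. Lattice states

For fermions, the $\pi_I$ are replaced by signed permutation matrices $U_I$, with $U_\Lambda=1$, which act on the replicated modes and fix the Fock vacuum [6]. We require that no $U_I^{-1}U_J$ has the eigenvalue $-1$. Such choices of signs correspond to spin structures $\mathfrak s$ on $M$ (App. A). The Rokhlin invariant $\mu(M,\mathfrak s)$ is the signature, modulo 16, of any spin four-manifold bounded by $(M,\mathfrak s)$.

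Consider a Gaussian state with an even number of Majorana modes per site. Let its projector $P$ be periodic and exponentially decaying, with Chern number $\nu=2c_-$. The amplitude $\mathcal A$ corresponding to Eq. (1) satisfies

$$
\mathcal A^2=\det T,\qquad T=PUP\big|_{\operatorname{ran}P}, \tag{6}
$$

where $U(x)=U_I$ for $x\in I$. We call the amplitude *nondegenerate* if $\|T^{-1}\|$ stays bounded as the regions are scaled up.

**Theorem 3.** *For a locally reflection-positive measure, a nondegenerate amplitude satisfies*

$$
\mathcal A\propto\exp\!\Big(-\frac{2\pi i c_-}{8}\big[\eta(\pi)+\mu(M,\mathfrak s)\big]\Big). \tag{7}
$$

*For the lens-space measures, nondegeneracy holds for every such state.*

Summing over spin structures then gives Eq. (4) for the honeycomb model.

#### 4. Arbitrary three-manifolds

**Theorem 4.** *Every closed oriented three-manifold $M$ arises from a locally reflection-positive measure. After adding finitely many components equal to $S^3$, the measure can be chosen to have $\eta(\pi)=0$.*

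The first statement answers the question of Ref. [10] in three dimensions. Together with Eq. (4), the second gives one state-independent measure whose phase is exactly $\arg Z(M)$, in chiral and non-chiral phases alike.

### B. Method of calculation

One observation is used repeatedly: a local density that is odd under reflection integrates to zero on a mirror-symmetric cell. The manifold $M$ need not have a global mirror, so $\eta(\pi)$ need not vanish. However, changes of regularization alter the phase by integrals of local densities, and these vanish cell by cell. We apply this to the gravitational Chern–Simons term, to the lattice determinant, and to the Dirac operators that connect the two.

### C. Outline of the paper

Section III derives Eq. (4), and Sec. IV proves Theorem 1. Section V treats lens spaces, and Sec. VI proves Theorem 2. Sections VII and VIII prove Theorems 3 and 4. The appendices contain the analysis needed for Theorem 3.

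## III. Bulk-edge separation without a framing

Following Ref. [4], remove a thin $\theta$-invariant neighborhood $N$ of the defect graph, and place the edge conformal field theory (CFT) on the new boundary. Let $W=f^{-1}(N)$ and $\Sigma=\partial W$. By the manifold condition, $W$ consists of balls joined by solid tubes. We take the tubes to be round cylinders, with length of order $L$ and width $\epsilon\ll L$.

Write $\mathcal Z$ for the amplitude of the physical theory on a Riemannian manifold, including its gravitational Chern–Simons term. This amplitude needs no framing. We use the following standard properties.

1. Amplitudes obey the gluing law, and reversing orientation conjugates them.
2. On a closed manifold, $\mathcal Z(M,g)\propto Z(M)e^{-2\pi i c_-\eta(M,g)/8}$ [12,13].
3. The Hilbert space of a disk without anyons is the vacuum sector of the edge CFT. It has a unique ground state, and all other sectors have higher energy.
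4. The amplitude of a ball with no insertions, which is the sphere partition function of the CFT, is nonzero.

The regularized measure is $\mathcal M\propto\mathcal Z(M\setminus W)$, with the metric pulled back from $S^3$. Extend this metric over $W$ as follows. Give each tube $D^2\times I$ a product metric whose disk is $O(2)$ invariant and depends only on the branching order. Extend over the balls, and average over $G_v$. The resulting metric $g$ is admissible.

Now insert the orthogonal basis of states on $\Sigma$ prepared by Wilson networks $a$ along the core of $W$:

$$
\mathcal Z(M\setminus W)=\sum_a\frac{\mathcal Z(M,g;a)\,\mathcal Z(\overline W;a)}{\mathcal Z(W\cup\overline W;a,\bar a)} . \tag{8}
$$

Here $\mathcal Z(\overline W;a)$ has the edge CFT on its boundary, and the denominator is a squared norm. This is the decomposition of Ref. [4], with the metric retained. By property 3, the terms with $a\ne0$ are exponentially suppressed in $L/\epsilon$. It remains to show that the empty handlebody contributes no phase.

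Each long tube projects onto the ground state of its disk. Consider a rotationally symmetric half-ball, followed by a long piece of tube. This cap prepares the CFT vacuum, so the projector is a positive multiple of $|\mathrm{cap}\rangle\langle\mathrm{cap}|$. Since the cap is rotationally symmetric, the relative angle of the two ends of the tube drops out. Thus

$$
\mathcal Z(\overline W;0)\propto\prod_vb_v, \tag{9}
$$

where $b_v$ is the amplitude of the union of capped balls above the junction $v$.

This union has an orientation-reversing isometry, so $b_v$ is real. Deform its metric through $G_v$-invariant metrics until every ball is $O(3)$ symmetric. Along the way $b_v$ stays real, and it stays nonzero by property 4. At the end each ball is the double of a half-ball, so its amplitude is a squared norm. Hence $b_v>0$.

We conclude that $\mathcal M\propto\mathcal Z(M,g)$, and property 2 gives Eq. (4).

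## IV. Calculation of the eta invariant

### A. Independence of the metric

An admissible metric was constructed in Sec. III. Given two of them, interpolate linearly to obtain a metric on $M\times[0,1]$ that is a product near both ends. This four-manifold has signature zero, so Eq. (2) gives

$$
\eta(M,g_1)-\eta(M,g_0)=\frac13\sum_v\int_{M_v\times[0,1]}p_1 .
$$

Every $M_v\times[0,1]$ has an orientation-reversing isometry, so every integral vanishes.

### B. A finite formula

Choose a fifth permutation $\pi_0\in S_R$, and glue $2R$ four-simplices according to the five permutations. The vertex links of the resulting complex are $M$ and four similar spaces, each defined by $\pi_0$ and three of the $\pi_I$. The edge links are closed surfaces, each triangulated by three of the permutations.

For each combinatorial type of connected edge link, fix a handlebody that it bounds. Types are taken up to color-preserving isomorphism, including isomorphisms that exchange bras and kets. Delete neighborhoods of the vertices. Then replace the neighborhood of each edge by $I\times H$, where $H$ is the chosen handlebody, attached by a uniformly random isomorphism.

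The result is a compact four-manifold $X$, which we orient so that $M\subset\partial X$. We claim that

$$
\eta(\pi)=-\frac1{R!}\sum_{\pi_0\in S_R}\big\langle\sigma(X)\big\rangle, \tag{10}
$$

where the bracket averages over the finitely many attachments. This is an averaging argument in the spirit of local formulas for $p_1$ [14]. Rationality of the free-fermion phase was shown earlier in Ref. [6].

To prove Eq. (10), let $Q_k$ be the $k$-simplex with all faces truncated, that is, the permutohedron. Its facets are products $Q_j\times Q_{k-1-j}$. Choose inductively permutation-invariant metrics on the $Q_k$ that are products near every face.

The manifold $X$ consists of $2R$ copies of $Q_4$, one piece $Q_2\times D^2$ for each triangle, and one piece $Q_1\times H$ for each edge. Give the disks $O(2)$-invariant metrics. Fix a metric with a product collar on each model handlebody, invariant under all automorphisms of the link when the handlebody is a ball.

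The form $p_1$ vanishes on the product pieces. Its integrals over bra and ket copies of $Q_4$ cancel. Equation (2) therefore gives

$$
-\sigma(X)=\eta(\pi)+\sum_v\eta(M'_v).
$$

Here $M'_v$ is the part of $\partial X$ defined by $\pi_0$ and the three permutations at the junction $v$.

The lift of $\theta$ at $v$ exchanges bras and kets and preserves those three gluings. It acts bijectively on the choices of $\pi_0$ and of attachments. It also maps $M'_v$ isometrically, with reversed orientation, onto the manifold for the new choice. Hence $\eta(M'_v)$ averages to zero. This proves Eq. (10) and Theorem 1. ∎

## V. Lens-space multi-entropy

Take $2r$ replicas $(s,t)$, with $s\in\{1,2\}$ and $t\in\mathbb Z_r$. For $q$ coprime to $r$, define $\Phi_{r,q}$ by [3,4]

$$
\begin{aligned}
\pi_A&:\ (1,t)\mapsto(1,t-1),\quad(2,t)\mapsto(2,t+1),\\
\pi_B&:\ (1,t)\leftrightarrow(2,t),\qquad
\pi_C:\ (1,t)\leftrightarrow(2,t+q).
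\end{aligned}
$$

The measure $\Phi_r$ is the case $q=1$.

The opposite lines $A\Lambda$ and $BC$ have branching order $r$, and the other four have order 2. Give each tetrahedron the spherical metric with dihedral angle $\pi/r$ on these two edges and $\pi/2$ on the others. The glued metric is smooth and round. It is admissible, because all the tetrahedra are congruent.

The round $S^3$ is tiled by $4r^2$ such tetrahedra, while $M$ has $4r$. The relation $\pi_C^{-1}\pi_B=\pi_A^q$ identifies the deck group as the $\mathbb Z_r$ generated by

$$
(z_1,z_2)\mapsto(e^{2\pi iq/r}z_1,\,e^{-2\pi i/r}z_2).
$$

The relative sign of the exponents is independent of $q$ and is set by our orientation convention at $q=1$. The lens-space formula of Ref. [11] (part II, Prop. 2.12) gives

$$
\eta=\frac1r\sum_{k=1}^{r-1}\cot\frac{\pi k}{r}\cot\frac{\pi kq}{r}=4s(q,r), \tag{11}
$$

where $s(q,r)$ is the Dedekind sum. Therefore $\Phi_{r,q}\propto Z(M)\,e^{-i\pi c_-s(q,r)}$.

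For $q=1$ we have $3\eta=r-3+2/r$, and Eq. (3) gives $Z(M)\propto e^{-2\pi ic_-/8}\sum_ad_a^2\theta_a^r$. Hence

$$
\Phi_r\propto e^{-\frac{2\pi i c_-}{24}\left(r+\frac2r\right)}\sum_ad_a^2\theta_a^r . \tag{12}
$$

Ref. [4] inferred the term $r$ in the exponent by assuming a linear dependence on $r$ and a regular limit $r\to1$. Neither assumption is needed here.

## VI. Product measures and the Rényi modular commutator

We now prove Theorem 2. Inverting all the permutations reverses the orientation of $M$ and interchanges the two cases of the theorem. We may therefore take $\pi_A=\pi_C\pi_B$.

### A. Three handlebodies

Let $S_0$ be a $\theta$-invariant sphere separating the line $A\Lambda$ from the line $BC$. The other four lines puncture its equator and divide it into arcs lying in $A,B,\Lambda,C$, in this order. Let $\alpha$ be the loop crossing the arcs $A$ and $\Lambda$, and $\beta$ the loop crossing $B$ and $C$.

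There are two loops that follow the equator and pass alternately above and below the punctures. One of them, $\gamma$, has monodromy $\pi_C\pi_\Lambda^{-1}\pi_B\pi_A^{-1}=1$. It separates the two punctures with the cycle type of $\pi_B$ from the two with the cycle type of $\pi_C$. The cover of $S_0$ therefore extends over a third ball, in which opposite punctures are joined by two lines, one passing over the other.

The covers of the three balls are handlebodies $H_\alpha,H_\beta,H_\gamma$ with a common boundary $F$. The lifts of each loop bound disks in the corresponding handlebody, and $M=H_\alpha\cup H_\beta$.

Gluing the third ball to either original ball gives a theta graph, with two junctions joined by three lines. Its cover is the suspension of a vertex link. This link is connected because $\pi_B$ and $\pi_C$ act transitively, so the cover is $S^3$.

Attach the three products $H\times I$ to $F\times D^2$. This gives a four-manifold $X$ with boundary $M\sqcup S^3\sqcup S^3$. With product metrics on the pieces, $p_1$ vanishes. The same construction on the base has signature zero.

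Define $\rho=\eta(\text{cover})-R\,\eta(\text{base})$. The variation of $\eta$ is local, so $\rho$ does not depend on the base metric outside $N$. For $M$ the base is mirror symmetric, and $\rho=\eta(\pi)$. Equation (2) then gives

$$
\eta(\pi)+\rho_1+\rho_2=-\sigma(X), \tag{13}
$$

where $\rho_1$ and $\rho_2$ belong to the two theta graphs.

### B. The theta graphs

Each theta graph is drawn with one crossing. Turning one junction over removes the crossing. It leaves a half twist on the middle line ($A\Lambda$ or $BC$), and half twists of the opposite sense on the other two lines.

We choose congruent metrics at the two junctions. Without the twists, both base and cover then have a mirror that exchanges the junctions, so $\rho=0$.

A half twist can be introduced by deforming the metric on a segment of one tube. By locality, it changes $\rho$ by $\pm w(\pi)$, where $w(\pi)=\sum_{\rm cycles}w(n)$ and $w(n)$ depends only on the cycle length. The sign is the sense of the twist. Thus

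$$
-\rho_1-\rho_2=\varepsilon_1\big[w(\pi_A)-w(\pi_B)-w(\pi_C)\big]+\varepsilon_2\big[w(\pi_{BC})-w(\pi_B)-w(\pi_C)\big]. \tag{14}
$$

The signs $\varepsilon_{1,2}$ are properties of the base and do not depend on the permutations. We use the base metric on unbranched tubes, so $w(1)=0$.

### C. The signature

The handlebody $H_\gamma$ retracts to a graph $\mathcal G$ with one vertex for each cycle of $\pi_B$ or $\pi_C$, and one edge $e$ for each replica. By the manifold condition,

$$
b_1(\mathcal G)=R+1-|\pi_B|-|\pi_C|=|\pi_A|-1 .
$$

The preimage of each equatorial arc $I$ is a copy of $\mathcal G$ in $F$. For a real cycle $z=\sum_ez_e\,e$ of $\mathcal G$, let $z_I$ be its copy above the arc $I$.

The two sides of $\alpha$ contain the arcs $B$ and $C$. Their preimages are vertex links with holes, and hence are planar. It follows that $z_B$ and $z_C$ are homologous to sums of lifts of $\alpha$. So $a(z)=\frac12(z_B+z_C)$ bounds in $H_\alpha$. Likewise, $b(z)=\frac12(z_A+z_\Lambda)$ bounds in $H_\beta$. Both classes map to $z$ in $H_1(H_\gamma)$.

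Since $\gamma$ follows the equator, its lift $\gamma_e$ is homologous to $e_A-e_B+e_\Lambda-e_C$. Therefore

$$
b(z)-a(z)=\tfrac12\sum_ez_e\gamma_e .
$$

By Wall's theorem [15], $\sigma(X)$ is the Maslov index of the three kernels of the maps $H_1(F)\to H_1(H)$. Up to a fixed sign, this is the signature of the form

$$
a(z)\cdot b(z')=a(z)\cdot\big[b(z')-a(z')\big]=\pm\tfrac12\sum_ez_ez'_e .
$$

This form is definite. Hence $\sigma(X)=\varepsilon_3(|\pi_A|-1)$, where $\varepsilon_3$ is again independent of the permutations.

### D. Final result

The lens spaces determine the remaining constants. For $\Phi_r$ the surface $F$ is a torus. After its two spheres are capped, $X$ is the disk bundle over $S^2$ with Euler number $\varepsilon_3r$. Our orientation convention therefore gives $\varepsilon_3=1$. Equations (11), (13) and (14) now read

$$
(\varepsilon_1+\varepsilon_2)\big[2w(r)-2r\,w(2)\big]=\frac r3+\frac2{3r}\qquad(r\ge2).
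$$

This forces $\varepsilon_1=\varepsilon_2$. Setting $r=2$ gives $\varepsilon_1w(2)=-\frac14$, and then $\varepsilon_1w(r)=-\frac16(r-1/r)$ for all $r$. Substitution gives Eq. (5). ∎

For the Rényi modular commutator, $\pi_C$ and $\pi_B$ are cycles of lengths $k$ and $l$ that share one replica. Both $\pi_A$ and $\pi_{BC}$ are then $(k+l-1)$-cycles, $M=S^3$, and

$$
3\eta=1-\frac1k-\frac1l+\frac1{k+l-1}. \tag{15}
$$

This agrees with the free-fermion calculation of Ref. [5]. For the measure $K_n$ of Ref. [4], which has $\pi_A=\pi_B\pi_C$, we obtain $3\eta=-n(2n-1)/(2n+1)$, the value tested numerically there. Neither result was used in the proof.

A new family comes from any connected mirror-symmetric graph on the sphere. Take its half-edges as replicas. Let $\pi_C$ rotate them around vertices, let $\pi_B$ exchange the two halves of each edge, and set $\pi_A=\pi_C\pi_B$. If there are $N_V$ vertices of degrees $n_v$ and $N_F$ faces of degrees $n_f$, then

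$$
3\eta=\tfrac32(N_V-N_F)+\sum_f\frac1{n_f}-\sum_v\frac1{n_v}.
$$

This expression is odd under planar duality. That is a further check, since duality exchanges the regions $A$ and $C$ and so reverses the orientation.

## VII. Lattice verification

### A. Free fermions

Appendix A smooths $U(x)$ to a map $\widetilde U:S^2\to SO(R)$. Extend this map to a ball and define

$$
\mathcal W=\frac1{24\pi^2}\int_{B^3}\operatorname{tr}\big(\widetilde U^{-1}d\widetilde U\big)^3\in\mathbb R/2\mathbb Z .
$$

Appendices B and C prove, respectively,

$$
\mathcal A\propto e^{\pm i\pi\nu\mathcal W}, \tag{16}
$$

$$
\mathcal W\equiv\pm\tfrac18\big[\eta(\pi)+\mu(M,\mathfrak s)\big]\pmod 2. \tag{17}
$$

Equation (16) is the Majorana version of the formula of Gass and Levin [6], and our proof follows their strategy. Equation (17), which evaluates the integral, is the new step.

The two signs are independent of the state and the permutations. Their product amounts to the sign convention for $c_-$, which we fix as in Ref. [4] by the case $k=l=2$ of Eq. (15). This gives Eq. (7).

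It remains to prove nondegeneracy for lens spaces. Write $\operatorname{Re}K=\frac12(K+K^T)$. By App. B, it suffices to find at each junction a real matrix $u$ with $\operatorname{Re}(uU_I)>0$ for the three adjacent regions. This is the invertibility criterion of Ref. [6].

Every junction of $\Phi_{r,q}$ has two lines of order 2. After multiplication by a common matrix, its three signed permutations are therefore $1,J_1,J_2$, with $J_i^T=-J_i$ and $J_i^2=-1$. The sign condition on the third line says that $J_1+J_2$ is invertible. Taking $u=1-J_1-J_2$ gives

$$
\operatorname{Re}u=1,\qquad\operatorname{Re}(uJ_i)=\tfrac12(J_1+J_2)^T(J_1+J_2)>0 .
$$

This completes the proof of Theorem 3. ∎

The manifold of $\Phi_r$ bounds the negative-definite $A_{r-1}$ plumbing, which is spin. It therefore has a spin structure with $\mu=1-r$, for which

$$
\mathcal A\propto e^{2\pi i c_-(r-1/r)/12}.
$$

Ref. [6] found this expression by a numerical fit for $r\le6$. It is now proved for every $r$. For even $r$ there is a second spin structure, which extends over the disk bundle and has $\mu=1$.

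### B. Kitaev honeycomb model

Take a large torus, with each region connected. A ground state in the Ising phase is the projection of a Gaussian state $\psi_0$ onto even fermion parity at every site [16]. The state $\psi_0$ has one Majorana dimer on each bond, together with matter fermions of Chern number $\nu=1$. On the even subspace, fermionic replica permutations act as the spin permutations.

As in Ref. [4], we expand the projectors. This writes $\mathcal M$ as a positive multiple of a sum of Gaussian amplitudes, in which the permutation at each site is multiplied by an arbitrary diagonal sign matrix.

The dimer on a bond $xy$ contributes a block $\frac12[U(x)+U(y)]$ to $T$. A term therefore vanishes unless the signs are constant within each region and no $U_I^{-1}U_J$ has the eigenvalue $-1$. Since $\psi_0$ has even total parity, we can set $U_\Lambda=1$. By App. A, the surviving terms run over all spin structures, each equally often.

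Assume that these terms are nondegenerate. Their magnitudes are given by $\log|\mathcal A|=\frac14\operatorname{Tr}\log T^\dagger T$. Each diagonal element of this logarithm depends only on the nearby values of $U$, up to exponentially small errors. On a neighborhood of each cell, any two choices of signs differ by constant sign matrices on the left and right. All the magnitudes therefore agree as $L\to\infty$.

Theorem 3 now gives, for every locally reflection-positive measure,

$$
\mathcal M\propto e^{-2\pi i\eta(\pi)/16}\sum_{\mathfrak s}e^{-2\pi i\mu(M,\mathfrak s)/16}, \tag{18}
$$

provided the sum is nonzero. This sum is the standard spin-structure expression for $2Z_{\rm Ising}(M)$; see Ref. [17] for the corresponding formula in $SU(2)_2$. Thus Eq. (18) is Eq. (4) with $c_-=\frac12$.

For $\Phi_r$ no nondegeneracy assumption is needed. Inserting $\mu=1-r$, and also $\mu=1$ for even $r$, gives

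$$
\Phi_r\propto e^{-\frac{2\pi i}{48}\left(r+\frac2r\right)}\big[1+(-1)^r+2e^{2\pi ir/16}\big].
$$

This proves Eq. (12) for the lattice model whenever the bracket is nonzero, that is, for $r\not\equiv8\pmod{16}$.

## VIII. Measures for arbitrary three-manifolds

The construction is in the spirit of Cooper and Thurston's triangulations with few link types [18]. Every closed oriented three-manifold is a branched cover of $S^3$ along a link [19]. Regard $S^3$ as the boundary of a finely subdivided four-cube, and place the link on lattice edges in the interior of one facet.

Lift the barycentric subdivision to $M$. Color its vertices by the dimension of the cell at whose center they lie, and label its tetrahedra as bras or kets by orientation. The four types of face gluing define the four permutations.

Each vertex link upstairs is a cyclic cover of a vertex link downstairs, branched at zero or two points. Downstairs there is always a reflection fixing the branch points, because any two edges at a cubic lattice site lie in a coordinate plane. In suitable coordinates the cover is $w\mapsto w^n$ and the reflection is complex conjugation, which lifts to a reflection. The measure is therefore locally reflection positive.

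By Theorem 1 its eta invariant is rational. Placing measures on disjoint sets of replicas adds their eta invariants, and inverting all the permutations changes the sign.

The measures of Eq. (15) have $M=S^3$ and are locally reflection positive. With $k=2$ they give $3\eta=\frac12-\frac1l+\frac1{l+1}$. The cases $l=2$ and $l=3$ give $\frac13$ and $\frac5{12}$, so the group generated by these numbers contains $\frac12$. By induction it contains every $1/l$, and hence equals $\mathbb Q$. Finitely many such measures therefore cancel $\eta(\pi)$. This proves Theorem 4. ∎

## IX. Conclusions

The chiral contribution to a locally achiral replica measure is the eta invariant of a locally mirror-symmetric metric. This fixes the framing left open in Ref. [4] and gives a closed answer for that paper's class of measures. It also identifies the Wess–Zumino phase of free fermions in terms of the eta and Rokhlin invariants.

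For general interacting states, Eq. (4) remains a field-theory result, and it does not cover fine-tuned states with spurious contributions [4,5]. The lattice proof covers Gaussian states and the honeycomb model. It is unconditional for lens spaces and otherwise assumes nondegeneracy. Finally, Eq. (10) has $R!$ terms, and it would be useful to find a formula as short as Eq. (5) for arbitrary permutations.

## Appendix A: Signs, spin structures and smoothing

**Spin structures.** Signs on the face gluings define a flat real line bundle on $M\setminus W$. Twist the spin structure pulled back from $S^3$ by this bundle. Around an edge of branching order $n$, the pulled-back spinors acquire the sign $(-1)^n$. The twisted structure extends over the tube exactly when it is antiperiodic. This requires the gluing signs around the edge to multiply to $(-1)^{n+1}$, which is Kasteleyn's sign rule.

A signed $n$-cycle whose signs multiply to $\varepsilon$ has eigenvalues obeying $\lambda^n=\varepsilon$. The rule is therefore equivalent to the absence of the eigenvalue $-1$.

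Extension over the balls is automatic and unique. Thus spin structures on $M$ correspond to allowed signs, modulo sign changes of entire bras and kets. Over a single cell the allowed signs are unique up to such changes, since $M_v$ is a union of balls.

**Normal form at a junction.** Each vertex link has a mirror circle. Assign $+1$ to the gluings that cross it. In one hemisphere, choose signs obeying the rule on all cycles contained in that hemisphere. This is possible because these cycles form a proper subset of the faces of a planar graph, and so are independent. Give the mirror images of these gluings the opposite signs.

A cycle in the other hemisphere has even length, so it also obeys the rule. A cycle of length $2n$ that crosses the mirror contains $n-1$ mirror pairs, so it obeys the rule as well. By uniqueness, any allowed signs can be brought to this form.

Label each bra by the ket that is its mirror image. Let $S$ be the diagonal matrix whose entries $\pm1$ record the hemisphere of each ket. Each $U_I$ at the junction is now a diagonal projector plus an antisymmetric matrix that anticommutes with $S$. Hence, after constant left and right multiplications, the three matrices lie in

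$$
\mathcal C=\{U\in SO(R):\ SUS=U^T,\ \operatorname{Re}U\ge0\}.
$$

In the Cayley coordinate $U=(1+Y)(1-Y)^{-1}$, this is the convex set defined by $Y^T=-Y$, $SYS=-Y$ and $\|Y\|\le1$. Moreover, $\operatorname{Re}U>0$ when $\|Y\|<1$.

**Smoothing.** Across the line $IJ$, interpolate using the orthogonal polar factor $U$ of the invertible matrix $K=(1-s)U_I+sU_J$, with $0\le s\le1$.

This path stays in $\mathcal C$. The relation $SKS=K^T$ passes to the polar factor. Also, $Uy=\lambda y$ implies $y^\dagger Ky=\lambda\,y^\dagger|K|y$, so $\operatorname{Re}\lambda\ge0$.

Diagonalizing $U_I^{-1}U_J$ shows that along the whole path

$$
\operatorname{Re}(uU)>0,\qquad u=(U_I+U_J)^T. \tag{A1}
$$

Finally, multiply $Y$ by $1-\phi(x)$, where $\phi$ is a bump function supported inside the cell and equal to 1 near the junction. This defines $\widetilde U$.

## Appendix B: The lattice amplitude as a Wess–Zumino term

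All profiles below are fixed functions of $x/L$. We connect $U$ to $\widetilde U$ in two stages. First, multiply $Y$ by $1-\tau\phi$, with $\tau$ running from 0 to 1. Second, reduce the jump across each line continuously to zero, using the path of App. A.

**Invertibility.** Suppose that every point has a macroscopic neighborhood on which $\operatorname{Re}(uU)\ge\delta>0$ for some constant matrix $u$. Choose a finite smooth partition of unity $\sum_j\chi_j^2=1$ subordinate to these neighborhoods. Since $[P,\chi_j]=O(1/L)$, any unit vector $y\in\operatorname{ran}P$ satisfies

$$
\operatorname{Re}\langle\chi_jy,\,u_j\chi_jTy\rangle\ge\delta\|\chi_jy\|^2-O(1/L).
$$

Summing over $j$ bounds $\|Ty\|$ from below. Since $T-1$ has finite rank, $T^{-1}$ is uniformly bounded.

The hypothesis holds trivially where $U$ is continuous. At a jump or junction with $\tau\phi>0$, it holds with $u=1$ in the normal form. At the remaining jumps it holds by Eq. (A1). By compactness, the bound is uniform on the whole path outside any initial interval $\tau<\tau_0$.

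On that interval, nondegeneracy and a norm perturbation give the bound, with $\tau_0$ independent of $L$. If a suitable $u$ already exists at each sharp junction, the argument applies at $\tau=0$ and proves nondegeneracy.

**Constancy of the phase.** Along the path, Eq. (6) gives

$$
\partial_\tau\arg\mathcal A=\tfrac12\sum_x\operatorname{Im}\operatorname{tr}\big[(PT^{-1}P)_{xx}\,\dot U(x)\big]. \tag{B1}
$$

If two uniformly invertible, exponentially decaying matrices agree near $x$, their inverses agree at $x$ up to exponentially small errors [5]. Within a distance of order $L$ of any site, the normal form of some cell gives $T^\dagger=STS$ and $\dot U^T=S\dot US$.

Each trace in Eq. (B1) is therefore real up to an exponentially small error. There are $O(L^2)$ terms, so $U$ and $\widetilde U$ give the same limiting phase.

**Gradient expansion.** Since $\pi_2(SO(R))=0$, we can contract $\widetilde U$ smoothly to the identity, where $\mathcal A=1$. Write $\dot U=UV$ and $P^\perp=1-P$. On $\operatorname{ran}P$,

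$$
T^\dagger T=1-\Delta,\qquad\Delta=PU^TP^\perp UP=O(L^{-2}).
$$

Expanding $T^{-1}=(1-\Delta)^{-1}T^\dagger$ and using $\operatorname{tr}V=0$ gives

$$
\operatorname{Tr}T^{-1}\dot T=\operatorname{Tr}(\Delta V)-\operatorname{Tr}(PU^TP^\perp UVP)+O(L^{-2}).
$$

For slowly varying $F$, we have $[P,F]=\partial_iF\,[P,x_i]+O(L^{-2})$. Let $q_{ij}$ be the trace per unit area of $P[P,x_i][x_j,P]$. Then

$$
\operatorname{Tr}T^{-1}\dot T=\int d^2x\;q_{ij}\operatorname{tr}\big(U^{-1}\partial_iU\,\partial_jV\big)+O(1/L).
$$

The replica trace is real. The matrix $q$ is Hermitian, with $\operatorname{Im}q_{12}=\pm\nu/4\pi$. Integrating by parts gives

$$
\operatorname{Im}\operatorname{Tr}T^{-1}\dot T\ \longrightarrow\ \pm\frac{\nu}{4\pi}\int\operatorname{tr}\big[V(U^{-1}dU)^2\big]=\pm2\pi\nu\,\dot{\mathcal W}.
$$

Integrating Eq. (B1) yields Eq. (16). Continuity along the path fixes the sign of the square root in Eq. (6).

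## Appendix C: Evaluation of the Wess–Zumino term

For a Dirac operator $\mathcal D$, let $\xi=\frac12(\eta_{\mathcal D}+\dim\ker\mathcal D)$. We compare two such operators.

The first acts on $(M,\mathfrak s)$, with the metric of Sec. III. On a bounding spin four-manifold its index is $-\frac1{24}\int p_1-\xi$, and this index is even [11]. With Eq. (2), we obtain

$$
\xi(M)\equiv-\tfrac18\big[\eta(\pi)+\mu(M,\mathfrak s)\big]\pmod2. \tag{C1}
$$

The second acts on $S^3$ and is twisted by a real bundle $E$. We form $E$ by gluing trivial flat bundles on $t>0$ and $t<0$ with $\widetilde U$, arranged to vary only inside $N$. The two flat connections are joined symmetrically across a thin layer around $t=0$.

The Chern–Simons invariant of $E$ is $\pm\mathcal W$. The gravitational term vanishes because the base is mirror symmetric. The index theorem on $B^4$ therefore gives

$$
\xi(S^3,E)\equiv\pm\mathcal W\pmod 2. \tag{C2}
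$$

Neither right side depends on the length $\ell$ of the tubes. To prove Eq. (17), it suffices to show that the left sides agree modulo 2 as $\ell\to\infty$.

**Cutting.** Use product collars along $\Sigma$ and $\partial N$. When the boundary operator is invertible, the gluing theorem [20] expresses $\xi$ as the sum of its values on the two pieces, with Atiyah–Patodi–Singer boundary conditions, plus a spectral flow. Here that flow is even, because the operators and boundary conditions commute with the quaternionic structure of the spinors.

The operators on $M\setminus W$ and on $(S^3\setminus N,E)$ are unitarily equivalent by construction. Hence

$$
\xi(M)-\xi(S^3,E)\equiv\xi(W)-\xi(N,E)\pmod 2. \tag{C3}
$$

The terms on the right can be computed after attaching an infinite cylinder to each boundary [21]. We show that both tend to zero.

**A uniform gap.** For a partition of unity $\sum_j\chi_j^2=1$,

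$$
\|\mathcal D\psi\|^2=\sum_j\|\mathcal D\chi_j\psi\|^2-\sum_j\big\||d\chi_j|\,\psi\big\|^2. \tag{C4}
$$

Thus gaps on local models give a global gap when the $\chi_j$ vary slowly. Likewise, gaps on the ends of a space exclude essential spectrum near zero. We proceed by dimension.

All meridian circles are antiperiodic, and hence gapped. Next consider a vertex link with cylindrical ends, or the cross section of a tube of $W$ with a cylindrical end. Both are conformal to punctured spheres. A decaying zero mode would extend to a harmonic spinor on $S^2$, and none exists. These surfaces are therefore gapped, and so is $\Sigma$ for large $\ell$. This justifies Eq. (C3).

For the remaining models we adapt the invertible-double argument [22]. Start with the sharp gluing $\psi_+=\widetilde U\psi_-$ at $t=0$, and suppose that $\psi$ is a square-integrable zero mode. The reflection of $\psi_-$ solves the Dirac equation for $t>0$. Green's formula then gives

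$$
\int_{t=0}\langle\psi_-,u\widetilde U\psi_-\rangle=0
$$

for every constant matrix $u$.

For the cross section of a tube of $(N,E)$, take $u$ from Eq. (A1). For a junction of $(N,E)$ with infinite legs, take $u=1$ in the normal form. In both cases $\operatorname{Re}(u\widetilde U)$ is nonnegative everywhere and positive on an open set. So $\psi$ vanishes on an open part of $t=0$, and hence everywhere by unique continuation.

For a vertex of $W$ with infinite legs, apply the same argument across its mirror disk, with $\widetilde U=u=1$.

Smoothing the connection adds a bounded potential supported in a thin layer. Its norm as a map $H^1\to L^2$ tends to zero with the thickness, so the gaps persist. Equation (C4) now shows that the operators on $W$ and $(N,E)$, with their cylinders attached, have gaps independent of $\ell$ for large $\ell$.

**Cancellation.** Each eta invariant is the integral of the density

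$$
e(x)=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\operatorname{tr}\big(\mathcal De^{-s\mathcal D^2}\big)(x,x)\,ds,
$$

which converges pointwise at small $s$ [23].

Suppose two gapped Dirac operators with uniformly bounded geometry agree within a distance $d$ of $x$. Their densities then differ at $x$ by $O(e^{-\kappa d})$ for some $\kappa>0$. To see this, use the Gaussian heat-kernel estimate for $s<d$ and the gap for $s>d$.

On an exact cylinder the density vanishes by reflection symmetry. So $e(x)$ decays exponentially along the attached cylinder.

Each cell has a reflection that anticommutes with $\mathcal D$. On $E$, this reflection is lifted by the matrix $S$. It extends beyond the cell by a distance of order $\ell$ along the tubes. The density is therefore odd under the reflection, up to $O(e^{-\kappa'\ell})$, and its integral over each cell tends to zero.

Both terms on the right of Eq. (C3) thus vanish in the limit. Equations (C1) and (C2) then give Eq. (17). ∎
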